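\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\RE{\mathbb R}
\def\CO{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Body resonances by an elementary induction]{Body resonances by an elementary induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mantile and Posilicano on the resonances of $H(\ve)=-(\ve^{2}\chi_{\Omega_{\ve}}+\chi_{\Omega_{\ve}^{c}})\Delta$: an eigenvalue of multiplicity $m$ of the Newton potential operator of $\Omega$ generates $m$ resonances, analytic in $\ve$, with explicit first-order terms. The number of branches, their analyticity and their slopes all come from one induction on $m$, which uses only Gaussian elimination and the scalar implicit function theorem. No result on the perturbation of eigenvalues or eigenvectors is needed.
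\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\RE^{3}$ be a bounded connected open set containing the origin; no regularity of its boundary is assumed. For $0<\ve<1$, set $\Omega_{\ve}:=\ve\Omega$ and
\[
H(\ve):H^{2}(\RE^{3})\subset L^{2}(\RE^{3})\to L^{2}(\RE^{3})\,,\qquad
H(\ve):=-(\ve^{2}\chi_{\Omega_{\ve}}+\chi_{\Omega_{\ve}^{c}})\Delta\,.
\]
The equation $(\partial_{tt}+H(\ve))u=0$ describes waves which travel with speed $\ve$ inside the small body $\Omega_{\ve}$ and with speed $1$ outside it. Such a body resonates at frequencies determined by the Newton potential operator of $\Omega$; asymptotic formulae for related time-harmonic models are given in \cite{ADFMS} and \cite{MMS}.

Mantile and Posilicano proved in \cite[Theorem 1.1]{MP} that these resonances are analytic functions of $\ve$, even when they issue from a multiple eigenvalue, and computed their first-order terms. Their later work \cite{MP2} treats more general coefficients by implicit function arguments, but requires the eigenvalue to be simple. Multiple eigenvalues are the real difficulty, because fractional powers of $\ve$ have to be excluded. Our purpose is to give an elementary proof which covers every multiplicity.

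\subsection{Notation}\hfill
\vskip5pt\noindent
$\bullet$ $\langle\cdot,\cdot\rangle$ is the scalar product, linear in the second variable; $\|\cdot\|$ stands for both the Hilbert norm and the operator norm.
\vskip5pt\noindent
$\bullet$ $\chi_{\Omega}$, $|\Omega|$ and $d_{\Omega}$ are the characteristic function, volume and diameter of $\Omega$.
\vskip5pt\noindent
$\bullet$ $\CO_{-}$ is the open lower half-plane and $\mathcal G_{\kappa}(x):=e^{i\kappa|x|}/(4\pi|x|)$.
\vskip5pt\noindent
$\bullet$ $\sigma(B)$ is the spectrum of the self-adjoint operator $B$, and $\sigma_{disc}(B)$ is the set of its isolated eigenvalues of finite multiplicity.
\vskip5pt\noindent
$\bullet$ A \emph{self-adjoint family} is a norm-analytic function of one or two complex variables, defined near a real point, whose values are bounded operators and are self-adjoint when the variables are real.

\subsection{Results}\hfill
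\vskip5pt\noindent
In $L^{2}(\Omega)$ consider the operators
\[
N_{\kappa}u(x):=\int_{\Omega}\mathcal G_{\kappa}(x-y)\,u(y)\,dy\,,\qquad
M_{\kappa}(\ve):=1-(1-\ve^{2})\kappa^{2}N_{\ve\kappa}\,,
\]
which make sense for all complex $\kappa$ and $\ve$. As in \cite{MP}, the set of resonances of $H(\ve)$ is
\begin{equation}\label{def}
\mathsf e(H(\ve))=\{\kappa^{2}:\kappa\in\CO_{-}\,,\ \ker M_{\kappa}(\ve)\neq\{0\}\}\,.
\end{equation}
The Newton potential operator $N_{0}$ is Hilbert--Schmidt and positive definite, so $\sigma_{disc}(N_{0})\subset(0,+\infty)$.

Call an orthonormal basis $\{e_{j}\}$ of an eigenspace of $N_{0}$ \emph{adapted} if $\langle1,e_{j}\rangle\neq0$ for at most one $j$. Every eigenspace has an adapted basis, because the kernel of the functional $\langle1,\cdot\rangle$ has codimension at most one.

\begin{theorem}\label{main}
Let $\lambda_{\circ}\in\sigma_{disc}(N_{0})$ have multiplicity $m$ and let $e_{1}^{\circ},\dots,e_{m}^{\circ}$ be an adapted basis of its eigenspace. There are $m$ functions $\kappa_{1},\dots,\kappa_{m}$, analytic near $\ve=0$ and not necessarily distinct, such that $\kappa_{j}^{2}(\ve)\in\mathsf e(H(\ve))$ for all sufficiently small $\ve>0$ and
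\begin{equation}\label{exp}
\kappa_{j}^{2}(\ve)=\frac1{\lambda_{\circ}}-i\ve\,\frac{|\langle1,e_{j}^{\circ}\rangle|^{2}}{4\pi\lambda_{\circ}^{5/2}}+O(\ve^{2})\,.
\end{equation}
Moreover, for all $(\ve,\kappa)$ in a neighborhood of $(0,\lambda_{\circ}^{-1/2})$ in $\CO^{2}$,
\begin{equation}\label{count}
\dim\ker M_{\kappa}(\ve)=\#\{j:\kappa_{j}(\ve)=\kappa\}\,.
\end{equation}
\end{theorem}

This is \cite[Theorem 1.1]{MP}, supplemented with the exact count \eqref{count}. The choice of the basis is left implicit there. Specifying it loses nothing: \eqref{exp} holds for every adapted basis and fails for every other one (see Remark \ref{basis}).

The proof in \cite{MP} first localizes the resonances by estimating $M_{\kappa}(0)^{-1}$. It then expands the eigenvalues and the eigenvectors of $N_{z}$ in Puiseux series, removes the fractional powers from both by Rellich's perturbation theorem, solves an implicit equation along each branch, and differentiates the eigenvector equation.

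From that proof we keep the observation that $N_{z}$ is self-adjoint for imaginary $z$, and we apply it to the resonance equation itself. In the variables $t=-i\ve$ and $w=\kappa^{-2}$, this equation takes the form
\begin{equation}\label{form}
(B+tC(t,w)-w)u=0\,,
\end{equation}
with $B$ self-adjoint and $C$ a self-adjoint family. Because $C$ may depend on $w$, this form is preserved when one eliminates the components of $u$ outside an eigenspace of $B$. It is also preserved when one then subtracts the trace and rescales $w$, an operation which either solves the equation or lowers the multiplicity. The resulting induction, Lemma \ref{branches}, replaces all the steps listed above. It remains only to check that the branches lie in $\CO_{-}$, which \eqref{exp} does not show when $\langle1,e_{j}^{\circ}\rangle=0$. This is done in Lemma \ref{lower}. No result of \cite{MP} is used.

The ingredients of the induction are classical. The elimination is the Feshbach--Schur map (see \cite{DSS}), and alternating it with a rescaling is the idea of spectral renormalization \cite{BFS}. For matrices independent of $w$, the scheme of subtracting the trace, dividing by a power of $t$ and splitting into blocks appears in \cite{AKLM} and \cite{PR}; it is a form of Kato's reduction process \cite[Section II.2.3]{Kato}. The closest statement to Lemma \ref{branches} is the implicit Rellich theorem of Berkolaiko, Borisov, King and Royer \cite[Theorem 6.1]{BBKR}, which gives the analytic branches and their slopes in finite dimension. It is deduced there from Dencker's matrix preparation theorem \cite{Den} together with Rellich's theorem. Our contribution is the direct proof, which needs neither, and the remark that the resonance problem already has the form \eqref{form}.

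\section{The model operator and its resonances}

Expanding the exponential in $\mathcal G_{\kappa}$ gives
\begin{equation}\label{series}
N_{\kappa}=N_{0}+\sum_{n\ge1}\frac{(i\kappa)^{n}}{n!}\,L_{n}\,,\qquad
L_{n}u(x):=\frac1{4\pi}\int_{\Omega}|x-y|^{n-1}u(y)\,dy\,.
\end{equation}
Each $L_{n}$ is self-adjoint, with Hilbert--Schmidt norm at most $|\Omega|\,d_{\Omega}^{\,n-1}$. Hence $\kappa\mapsto N_{\kappa}$ is entire, with compact values.

\begin{remark}
In \cite{MP} the resonances are also described through the poles in $\CO_{-}$ of the inverse of $u\mapsto\ve^{2}u-(1-\ve^{2})\kappa^{2}\,\mathcal G_{\kappa}*u$, acting in $L^{2}(\Omega_{\ve})$. The change of variables $x=\ve y$ turns this operator into $\ve^{2}M_{\kappa}(\ve)$. Since $M_{0}(\ve)=1$, the analytic Fredholm theorem shows that the poles are the points where $\ker M_{\kappa}(\ve)\neq\{0\}$. So that description agrees with \eqref{def}.
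\end{remark}

The next lemma is the usual uniqueness argument of scattering theory (compare \cite[Section 8.3]{CK}), with unique continuation supplied by Carleman's estimate for a linear weight. It uses Rellich's uniqueness lemma \cite[Lemma 2.12]{CK}, a consequence of separation of variables which is unrelated to his perturbation theorem:
\emph{if $k>0$, $(\Delta+k^{2})v=0$ for $|x|>R$, and $\int_{|x|=r}|v|^{2}\to0$ as $r\to\infty$, then $v=0$ for $|x|>R$.}

\begin{lemma}\label{lower}
If $0<\ve<1$, $\re\kappa>0$ and $\im\kappa\ge0$, then $\ker M_{\kappa}(\ve)=\{0\}$.
\end{lemma}

\begin{proof}
Let $M_{\kappa}(\ve)u=0$. Extend $u$ by zero and set $v:=\mathcal G_{\ve\kappa}*u\in H^{2}_{loc}(\RE^{3})$. Then $u=(1-\ve^{2})\kappa^{2}\chi_{\Omega}v$, so it suffices to prove that $v=0$. One has
\[
-\Delta v=\ve^{2}\kappa^{2}v+u=\kappa^{2}qv\,,\qquad q:=\chi_{\Omega}+\ve^{2}\chi_{\Omega^{c}}\,.
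\]
The formula for $\mathcal G_{\ve\kappa}$ gives $v=O(r^{-1})$ and $\partial_{r}v=i\ve\kappa v+O(r^{-2})$ as $r=|x|\to\infty$. Multiplying the equation by $\bar v$, integrating by parts and taking imaginary parts, one gets
\[
\ve\re\kappa\int_{|x|=r}|v|^{2}+\im(\kappa^{2})\int_{|x|<r}q\,|v|^{2}=O(r^{-1})\,.
\]
If $\im\kappa>0$, then $\im(\kappa^{2})>0$ and so $v=0$.

If $\kappa$ is real, the uniqueness lemma shows that $v$ is supported in a ball $|x|\le R$. Set $g:=e^{\tau x_{1}}v$, with $\tau>0$. Then $e^{\tau x_{1}}\Delta v=(\Delta+\tau^{2}-2\tau\partial_{1})g$, and the symbol of the operator on the right has imaginary part $-2\tau\xi_{1}$. By Plancherel's theorem,
\[
2\tau\|\partial_{1}g\|\le\|e^{\tau x_{1}}\Delta v\|\le\kappa^{2}\|g\|\,.
\]
Hence $\|g\|^{2}=-2\re\langle x_{1}g,\partial_{1}g\rangle\le R\kappa^{2}\tau^{-1}\|g\|^{2}$. Taking $\tau>R\kappa^{2}$ gives $v=0$.
\end{proof}

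\section{Analytic branches and $\ve$-expansions of the resonances}

\begin{lemma}\label{branches}
Let $B$ be a bounded self-adjoint operator in a Hilbert space, let $\lambda\in\sigma_{disc}(B)$ have multiplicity $m$, and let $P$ be the orthogonal projection onto $\ker(B-\lambda)$. Let $C(t,w)$ be a self-adjoint family defined near $(0,\lambda)$. Then there are functions $w_{1},\dots,w_{m}$, analytic near $0$, such that:
\begin{enumerate}
\item[(i)] $w_{j}(0)=\lambda$, and $w_{1}'(0),\dots,w_{m}'(0)$ are the eigenvalues of $PC(0,\lambda)P$ in $\ran P$, repeated according to multiplicity;
\item[(ii)] for all $(t,w)$ in a neighborhood of $(0,\lambda)$ in $\CO^{2}$,
\[
\dim\ker(B+tC(t,w)-w)=\#\{j:w_{j}(t)=w\}\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction, assuming the lemma for all multiplicities smaller than $m$.

\vskip5pt\noindent
\emph{Step 1: elimination.} Let $Q:=1-P$. The operator $D:=Q(B+tC-w)Q$ is invertible in $\ran Q$ at $(0,\lambda)$, hence nearby, and $D^{-1}$ is a self-adjoint family. The $Q$-component of \eqref{form} says that $Qu=-tD^{-1}QCPu$. The $P$-component then becomes
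\[
(\lambda+tA(t,w)-w)Pu=0\,,\qquad A:=PCP-t\,PCQD^{-1}QCP\,.
\]
Thus $u\mapsto Pu$ is a bijection from $\ker(B+tC-w)$ onto the kernel of the $m\times m$ matrix $\lambda+tA-w$. Here $A$ is a self-adjoint family in $\ran P$, with $A(0,\lambda)=PC(0,\lambda)P$.

\vskip5pt\noindent
\emph{Step 2: subtraction of the trace.} By the implicit function theorem, the scalar equation
\[
a=\lambda+\frac tm\,\tr A(t,a)
\]
has a unique analytic solution $a(t)$ with $a(0)=\lambda$. Since the equation is real for real $(t,a)$, the solution is real for real $t$. Define the self-adjoint families
\[
T(t):=\lambda+tA(t,a(t))-a(t)\,,\qquad E(t,w):=\frac{A(t,w)-A(t,a(t))}{w-a(t)}\,;
\]
the second is analytic, being the mean of $\partial_{w}A(t,\cdot)$ over the segment from $a(t)$ to $w$. Then
\begin{equation}\label{split}
\lambda+tA(t,w)-w=T(t)-(w-a(t))\,(1-tE(t,w))
\end{equation}
and
\begin{equation}\label{T}
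\tr T(t)=0\,,\qquad T(0)=0\,,\qquad T'(0)=A(0,\lambda)-a'(0)\,.
\end{equation}
From now on we work in a neighborhood of $(0,\lambda)$ where $E$ is bounded and $1-tE$ is invertible. If $T\equiv0$, then \eqref{split} and \eqref{T} show that $w_{1}=\dots=w_{m}:=a$ satisfy (i) and (ii). This covers the case $m=1$, where $T=\tr T$.

\vskip5pt\noindent
\emph{Step 3: rescaling.} Otherwise $T(t)=t^{k}(\widetilde B+tT_{1}(t))$, where $k\ge1$, $T_{1}$ is a self-adjoint family, and $\widetilde B$ is a nonzero self-adjoint matrix of trace zero. Such a matrix is not a multiple of the identity, so each of its eigenvalues has multiplicity smaller than $m$. For $t\neq0$, write $w=a(t)+t^{k}z$. The matrix \eqref{split} becomes
\begin{equation}\label{rescaled}
t^{k}\big(\widetilde B+t\widetilde C(t,z)-z\big)\,,\qquad
\widetilde C(t,z):=T_{1}(t)+z\,E(t,a(t)+t^{k}z)\,,
\end{equation}
and $\widetilde C$ is a self-adjoint family near $(0,\mu)$ for every real $\mu$. Apply the induction hypothesis to $\widetilde B$ and $\widetilde C$ at each $\mu\in\sigma(\widetilde B)$. Altogether this gives $m$ analytic functions $z_{j}(t)$, whose values at $0$ list the eigenvalues of $\widetilde B$ with multiplicity. It also gives disjoint discs centered at these eigenvalues such that, for small $t\neq0$ and $z$ in any of the discs, the kernel of \eqref{rescaled} has dimension $\#\{j:z_{j}(t)=z\}$.

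For small $t\ne0$ and $z$ outside the discs, both numbers are zero. Indeed, each $z_{j}(t)$ stays in its disc; and if $f$ is a unit vector in the kernel of \eqref{rescaled}, then, since $E$ is bounded,
\[
\delta:=\dist(z,\sigma(\widetilde B))\le\|(\widetilde B-z)f\|\le c\,|t|\,(1+|z|)\le c\,|t|\,(1+\|\widetilde B\|+\delta)\,,
\]
with $c$ independent of $(t,w)$. This forces $\delta=O(|t|)$, so $z$ lies in one of the discs.

Therefore the functions $w_{j}(t):=a(t)+t^{k}z_{j}(t)$ satisfy (ii) for $t\neq0$. They satisfy it for $t=0$ because $w_{j}(0)=\lambda$. Finally, $w_{j}'(0)-a'(0)$ equals $z_{j}(0)$ if $k=1$, and $0$ if $k>1$. In both cases these numbers are the eigenvalues of $T'(0)$, so (i) follows from \eqref{T}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\hfill
\vskip5pt\noindent
Put $\ve=it$ and $\kappa=w^{-1/2}$, with $w$ near $\lambda_{\circ}$ and the principal branch of the square root. By \eqref{series},
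\[
-wM_{\kappa}(\ve)=(1+t^{2})N_{itw^{-1/2}}-w=N_{0}+tC(t,w)-w\,,
\]
where
\[
C(t,w):=tN_{0}+(1+t^{2})\sum_{n\ge1}\frac{(-1)^{n}\,t^{n-1}}{n!\,w^{n/2}}\,L_{n}
\]
is a self-adjoint family near $(0,\lambda_{\circ})$. Since $C(0,\lambda_{\circ})=-\lambda_{\circ}^{-1/2}L_{1}$, one has
\[
\langle e_{j}^{\circ},C(0,\lambda_{\circ})e_{l}^{\circ}\rangle
=-\frac{\langle e_{j}^{\circ},1\rangle\langle1,e_{l}^{\circ}\rangle}{4\pi\lambda_{\circ}^{1/2}}\,,
\]
and this matrix is diagonal because the basis is adapted. Lemma \ref{branches}, with $B=N_{0}$, gives analytic functions
\[
w_{j}(t)=\lambda_{\circ}-t\,\frac{|\langle1,e_{j}^{\circ}\rangle|^{2}}{4\pi\lambda_{\circ}^{1/2}}+O(t^{2})\,,\qquad1\le j\le m\,.
\]
Set $\kappa_{j}(\ve):=w_{j}(-i\ve)^{-1/2}$. Taking reciprocals in the last formula yields \eqref{exp}, and part (ii) of the lemma is \eqref{count}. In particular, for small $\ve>0$ one has $\ker M_{\kappa_{j}(\ve)}(\ve)\neq\{0\}$ and $\re\kappa_{j}(\ve)>0$. By Lemma \ref{lower}, $\kappa_{j}(\ve)\in\CO_{-}$, and so $\kappa_{j}^{2}(\ve)\in\mathsf e(H(\ve))$. \qed

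\vskip8pt
The following remark concerns only the formulation of the theorem.

\begin{remark}\label{basis}
For real $\ve$, complex conjugation maps $\ker M_{\kappa}(\ve)$ onto $\ker M_{-\bar\kappa}(\ve)$. By \eqref{count}, the points of $\mathsf e(H(\ve))$ near $\lambda_{\circ}^{-1}$ are therefore exactly the $\kappa_{j}^{2}(\ve)$ and their conjugates. Let $P$ be the eigenprojection of $\lambda_{\circ}$. In an adapted basis, $|\langle1,e_{j}^{\circ}\rangle|^{2}$ is either $0$ or $\|P1\|^{2}$. Any other orthonormal basis contains a vector $e$ with $0<|\langle1,e\rangle|^{2}<\|P1\|^{2}$, and no resonance has the expansion \eqref{exp} with $e$ in place of $e_{j}^{\circ}$.

Bases which are not adapted exist exactly when $m>1$ and $P1\neq0$. This happens, for instance, for a suitable shell $\{\rho<|x|<1\}$, which may be translated to contain the origin. On functions $r^{-1}g(r)Y_{\ell}$, with $Y_{\ell}$ a spherical harmonic of degree $\ell$, $N_{0}$ acts as the operator $K_{\ell}$ in $L^{2}(\rho,1)$ with kernel
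\[
(2\ell+1)^{-1}\min(r,s)^{\ell+1}\max(r,s)^{-\ell}\,.
\]
Since $\|K_{\ell}\|\le(2\ell+1)^{-1}$, we can fix $\ell\ge1$ such that, for $\rho=1/2$, the first eigenvalue of $K_{\ell}$ is smaller than the second eigenvalue of $K_{0}$. As $h:=1-\rho\to0$, both kernels are constant up to $O(h)$, so these two eigenvalues are $h/(2\ell+1)+O(h^{2})$ and $O(h^{2})$ respectively. By continuity they take a common value $\lambda_{\circ}$ for some $\rho$, and then $m>1$. The corresponding eigenfunction $g$ of $K_{0}$ satisfies $-\lambda_{\circ}g''=g$ and $g'(1)=0$, so $g(1)\neq0$. Hence $\langle1,r^{-1}g\rangle=4\pi\lambda_{\circ}g(1)\neq0$, which gives $P1\neq0$.
\end{remark}

\end{document}
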